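\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\GG{\mathcal{G}}
\def\SS{\mathcal{S}}
\def\TT{\mathcal{T}}
\def\Mat{\mathsf{Mat}}
\def\Ker{\mathsf{Ker}}
\def\llb{[\![}
\def\rrb{]\!]}
\def\lp{\mathsf{p}}
\def\lq{\mathsf{q}}
\def\lL{\mathsf{l}}
\def\lR{\mathsf{r}}
\def\la{\mathsf{a}}
\def\lb{\mathsf{b}}
\def\len{HR\text{\sf -length}}

\title[HR-length of finitely presented groups]{HR-length of finitely presented groups \\ via Hochschild cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

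\begin{document}

\begin{abstract}
We construct a finitely presented group whose Bousfield $HR$-localization tower has length $\omega_1,$ the first uncountable ordinal, for all subrings $R\subseteq\QQ$ and for all $R=\ZZ/n.$ No countable group has a longer tower. The proof is based on discontinuous Hochschild cocycles on the completion of a finitely presented graded ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of $\QQ$ or $R=\ZZ/n$ with $n\geq 2.$ Bousfield \cite{B75} showed that every space has a localization with respect to $H_*(-,R),$ and that the fundamental group of the localized space depends only on the fundamental group $G$ of the original one. This gives the $HR$-localization of groups
\begin{equation}
\eta:G\longrightarrow L^RG.
\end{equation}
In \cite{B77} he built $L^RG$ by a transfinite process of central extensions and limits. Its $\alpha$-th stage is $L^RG/\gamma^R_\alpha(L^RG),$ where $\gamma^R_\alpha$ is the transfinite lower $R$-central series. If $G$ is finitely generated, the stage $\omega$ is the $R$-completion of $G.$ The first ordinal $\alpha$ with $\gamma_\alpha^R(L^RG)=1$ is called the $HR$-length of $G.$ It measures how far the localization is from the completion.

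How long can this process be for the fundamental group of a finite complex? Bousfield showed that for $R=\ZZ$ it can go beyond $\omega,$ and asked whether it always stops by $\omega$ for $R=\QQ$ and $R=\ZZ/p$ \cite{B77}. This is so for finitely presented metabelian groups \cite{IM16} and for finitely generated solvable groups of finite Pr\"ufer rank \cite{I18}. Ivanov and Mikhailov proved that it fails for a non-cyclic free group $F$ \cite{IM18p,IM19}. They also proved that the $H\ZZ$-length of $F$ is at least $\omega+2$ \cite{IM18}, and then that the $HR$-length of $F$ is at least $\omega+\omega$ for $R\subseteq\QQ$ \cite{IM21}. We show that for finitely presented groups there is no countable bound at all, and we find the exact bound.

\begin{theorem*}
There is a finitely presented group $G$ such that, for every subring $R\subseteq\QQ$ and every $R=\ZZ/n,$
\[\len(G)=\omega_1.\]
The $HR$-length of any countable group is at most $\omega_1.$
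\end{theorem*}

The group $G$ can be chosen hyperbolic. The theorem makes no claim about the $HR$-length of free groups.

The theorem puts a limit on explicit descriptions of the localization. The $R$-completion of a finitely generated group is a Polish group. The $H\ZZ$-localization of the Klein bottle group is a central extension of $\ZZ\ltimes\ZZ_2$ by $\Lambda^2\ZZ_2,$ where $\ZZ_2$ is the group of $2$-adic integers \cite{IM18}. One might hope that the localization of any finitely presented group can be described in similar terms. This is impossible in the following precise sense.

\begin{corollary*}
For the group $G$ of the theorem, $L^RG$ is not isomorphic, as an abstract group, to a quotient of a Polish group by a Borel normal subgroup.
\end{corollary*}

The proof has three steps. First we consider the product $Y$ of the finite rank monomial quotients of $\ZZ[x,z].$ We show that modulo $z$-power torsion it has elements of arbitrarily large countable $x$-height that are not infinitely divisible. Then we construct a finitely presented graded ring $A$ and map this quotient of $Y$ to the module $\Omega(\widehat A)$ of abstract noncommutative $1$-forms on the completion of $A.$ The image is detected by a discontinuous Hochschild cocycle. Finally we realize $\Omega(\widehat A)$ by symbols in a group of Steinberg type, in which multiplication by $x$ becomes a commutator. This group is uncountable, but it has the same localizations as a finitely presented group.

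Several ideas come from earlier work. Ivanov and Mikhailov used power series in two variables, and the rank of their matrices of coefficients, to study the homology of completions \cite{IM18p,IM19}. The relation between Steinberg symbols and Hochschild homology is classical (see \cite{KL}), and our cocycle is modelled on the description of birelative $K_2$ in \cite{GL}. The reduction to finitely many relations is in the spirit of the examples of Baumslag \cite{Bau} and Abels \cite{Ab}. Section \ref{sec:Y} was suggested by an example in descriptive set theory attributed to Hjorth, the ideal of non-dominating sets of finite sequences. The upper bound is a routine application of the boundedness theorem.

\section{Local groups and complete modules}

In this section we recall the facts about $HR$-localization that we need and describe a source of local groups. We write $[g,h]=ghg^{-1}h^{-1},$ and $k$ always denotes a prime field, $\QQ$ or $\ZZ/p.$

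\subsection{\texorpdfstring{$HR$}{HR}-maps}
A homomorphism is an \emph{$HR$-map} if it induces an isomorphism on $H_1(-,R)$ and an epimorphism on $H_2(-,R).$ Equivalently, its relative homology with coefficients in $R$ vanishes in degrees $\leq 2.$ A group $\Lambda$ is \emph{$HR$-local} if $\mathsf{Hom}(-,\Lambda)$ sends $HR$-maps to bijections. Inverse limits of $HR$-local groups are $HR$-local. The localization $\eta:G\to L^RG$ is an $HR$-map to an $HR$-local group, and $L^R$ sends $HR$-maps to isomorphisms \cite{B75}.

If there is a ring homomorphism $R\to S,$ then every $HR$-map is an $HS$-map, because the relative chain complex over $R$ is split exact in degrees $\leq 2.$ In this case $HS$-local groups are $HR$-local.

The series $\gamma^R_\alpha H$ starts with $\gamma_1^RH=H.$ The successor of a term $N$ is the kernel of $N\to (N/[N,H])\otimes R,$ and at limit ordinals one takes intersections. We set $\gamma_\alpha=\gamma_\alpha^\ZZ,$ so that $\gamma_\alpha H\subseteq\gamma_\alpha^RH.$ For any $G$ we have $\gamma_\alpha^R(L^RG)=1$ for large enough $\alpha$ \cite[\S 3]{B77}.

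\subsection{Complete modules}
Let $W$ be a $\ZZ[x]$-module. We set $x^0W=W,$ $x^{\alpha+1}W=x(x^\alpha W),$ and take intersections at limit ordinals. An element $w_1\in W$ is \emph{infinitely divisible} if there are $w_2,w_3,\ldots$ with $w_i=xw_{i+1}$ for all $i.$ We call $W$ \emph{complete} if the map
\begin{equation}
W^\NN\longrightarrow W^\NN,\qquad (w_i)\mapsto (w_i-xw_{i+1})
\end{equation}
is bijective. This is the analogue of Ext-completeness \cite[Ch. VI]{BK}, and it does not imply $x^\omega W=0.$ Since the functor $W\mapsto W^\NN$ is exact, complete modules are closed under products, kernels and cokernels. A complete module has no nonzero infinitely divisible elements.

Let $E$ be a field and $W$ an $E[x]$-module. We set
\begin{equation}
W^{\sf c}=W\llb T\rrb/(T-x)W\llb T\rrb .
\end{equation}
The module $W\llb T\rrb$ is complete with respect to $T,$ and $T=x$ on the quotient. So $W^{\sf c}$ is a complete $E\llb x\rrb$-module. Comparing coefficients in $w=(T-x)\sum w_iT^i,$ we see that the kernel of $W\to W^{\sf c}$ consists of the infinitely divisible elements.

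\begin{lemma}\label{lemma:local}
Let $Q$ be an $Hk$-local group and $Z$ a complete $k\llb x\rrb$-module. Let $1\to Z\to\Lambda\to Q\to 1$ be an extension in which $Q$ acts on $Z$ through a homomorphism $Q\to 1+xk\llb x\rrb.$ Then $\Lambda$ is $Hk$-local.
\end{lemma}
\begin{proof}
Let $H_0\to H$ be an $Hk$-map. We first realize it by a homology equivalence, as in \cite[Lemma 6.1]{B75}. Take an inclusion of classifying complexes $X_0\subseteq X'$ with one vertex. Let $X$ be the union of $X_0,$ the $2$-skeleton of $X',$ and a set of $3$-cells whose boundaries form a basis of the relative $2$-cycles over $k.$ Then $\pi_1X=H$ and $H_*(X,X_0;k)=0.$

Take a homomorphism $H_0\to\Lambda.$ Its projection to $Q$ extends uniquely to $H,$ and this makes $Z$ a local system on $X.$ The groups $H^i(X,X_0;Z)$ are complete, since the cochain groups are products of copies of $Z.$ The kernel and the cokernel of $x:Z\to Z$ are $k$-vector spaces with trivial action, so the pair has no cohomology with coefficients in them. Hence $x$ acts bijectively on $H^i(X,X_0;Z),$ and so $H^i(X,X_0;Z)=0$ for all $i.$

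The only obstruction to lifting $X\to K(Q,1)$ to $K(\Lambda,1)$ relative to $X_0$ lies in $H^2(X,X_0;Z).$ Thus $H_0\to\Lambda$ extends to $H.$ Two extensions differ by a crossed homomorphism $H\to Z$ vanishing on $H_0,$ that is, by an element of $H^1(X,X_0;Z).$ So the extension is unique.
\end{proof}

Taking $x=0$ on $Z,$ we recover the fact that a central extension of an $Hk$-local group by a $k$-vector space is $Hk$-local.

\section{The module of Young diagrams}\label{sec:Y}

For a word $w$ in two letters $\lp,\lq$ we denote by $|w|_\lp$ and $|w|_\lq$ the numbers of occurrences of these letters. Consider the monomial ideal
\begin{equation}
I_w=\big(\,x^{|w'|_\lp}z^{|w''|_\lq}\ \big|\ w=w'w''\,\big)\subseteq \ZZ[x,z].
\end{equation}
The words $w',w''$ may be empty, so $I_w$ contains a power of $x$ and a power of $z.$ The monomials outside $I_w$ form a Young diagram with boundary path $w.$ For a commutative ring $K$ we set
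\begin{equation}
Y_K=\prod_w K[x,z]/I_wK[x,z],\qquad Y=Y_\ZZ .
\end{equation}
This is a $K\llb x,z\rrb$-module. We denote by $\overline Y$ the quotient of $Y$ by the submodule of elements killed by a power of $z.$

\begin{proposition}\label{prop:Y}
For any countable ordinal $\alpha$ there is an element $y\in Y$ such that
\begin{enumerate}
\item the image of $y$ in $\overline Y$ lies in $x^\alpha\overline Y;$
\item for any field $K$ the image of $y$ in $Y_K[z^{-1}]$ is not infinitely divisible.
\end{enumerate}
\end{proposition}
\begin{proof}
To a sequence of positive integers $s=(s_1<\dots<s_r)$ of length $|s|=r\geq 1$ we attach the word $w=\lp\lq^{s_r-s_{r-1}}\cdots\lp\lq^{s_2-s_1}\lp\lq^{s_1}.$ Then
\begin{equation}\label{eq:Is}
I_w=(x^r,\ x^{r-1}z^{s_1},\ x^{r-2}z^{s_2},\ \dots,\ z^{s_r}).
\end{equation}
We call the corresponding factor of $Y_K$ the $s$-component. It has a basis consisting of the monomials $x^{r-j}z^d$ with $1\leq j\leq r$ and $0\leq d<s_j.$

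Write the set of ordinals $\leq\alpha$ as a union of finite sets $F_1\subseteq F_2\subseteq\cdots$ with $0\in F_1.$ For an increasing sequence $s$ we put $o_0(s)=\alpha+1$ and, as long as $o_{j-1}(s)>0,$
\[
o_j(s)=\max\{\xi\in F_{s_j}\mid \xi<o_{j-1}(s)\}.
\]
Let $\SS$ be the set of finite sequences $s$ for which $o_{|s|}(s)$ is defined and equal to $0.$ Since the ordinals $o_j(s)$ decrease, every infinite increasing sequence has an initial segment in $\SS.$

Suppose that $j\geq 1$ and that $\TT\subseteq\SS$ consists of sequences of length $\geq j.$ Let $y_j(\TT)\in Y$ have $s$-component $x^{|s|-j}$ for $s\in\TT,$ and all other components zero. We take $y=y_1(\SS).$ By \eqref{eq:Is}, for any $C$ we have
\begin{equation}\label{eq:drop}
y_j(\TT)=y_j(\{s\in\TT\mid s_j\geq C\})\quad\text{in }\overline Y,
\end{equation}
because the difference is killed by $z^C.$

Proof of (1). We claim that $y_j(\TT)\in x^\beta\overline Y$ whenever $o_j(s)\geq\beta$ for all $s\in\TT.$ We use induction on $\beta;$ the zero and limit cases are clear. Assume that $o_j(s)\geq\beta+1$ on $\TT.$ Then all $s\in\TT$ have length $\geq j+1,$ and $y_j(\TT)=xy_{j+1}(\TT).$ Choose $C$ with $\beta\in F_C.$ If $s\in\TT$ and $s_{j+1}\geq C,$ then $o_{j+1}(s)\geq\beta.$ So $y_{j+1}(\TT)\in x^\beta\overline Y$ by \eqref{eq:drop} and the induction hypothesis. This proves the claim. Since $o_1(s)=\alpha$ when $s_1$ is large enough, (1) follows from the claim and \eqref{eq:drop}.

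Proof of (2). Assume the contrary. Clearing denominators step by step, we find integers $0=N_1\leq N_2\leq\cdots$ and elements $u_j\in Y_K$ such that
\begin{equation}\label{eq:chain}
u_1=y,\qquad z^{N_{j+1}-N_j}u_j=xu_{j+1}\quad\text{in }Y_K.
\end{equation}
There is $s\in\SS$ such that $s_j>N_{j+1}$ for all $j\leq r=|s|.$ For $1\leq j\leq r$ let $c_j$ be the coefficient of $x^{r-j}z^{N_j}$ in the $s$-component of $u_j.$ Then $c_1=1.$ Compare the coefficients of the basis monomial $x^{r-j}z^{N_{j+1}}$ in \eqref{eq:chain}. We obtain $c_j=c_{j+1}$ for $j<r,$ and $c_r=0.$ This is a contradiction.
\end{proof}

\section{Hochschild cocycles on completed rings}

\subsection{Noncommutative \texorpdfstring{$1$}{1}-forms}
For an associative unital ring $B$ we denote by $\Omega(B)$ the abelian group generated by symbols $f\,dg,$ where $f,g\in B,$ which are additive in $f$ and in $g$ and satisfy
\begin{equation}\label{eq:leibniz}
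f\,d(gh)=(fg)\,dh+(hf)\,dg.
\end{equation}
This is the group of Hochschild $1$-chains modulo boundaries, and homomorphisms from it are Hochschild $1$-cocycles. No topology on $B$ is involved. The centre of $B$ acts on $\Omega(B)$ by $c(f\,dg)=(cf)\,dg.$ By \eqref{eq:leibniz} we have $f\,d1=0$ and
\begin{equation}\label{eq:word}
f\,d(u_1\cdots u_r)=\sum_{i=1}^r (u_{i+1}\cdots u_r\,f\,u_1\cdots u_{i-1})\,du_i .
\end{equation}

By a \emph{finitely presented graded ring} $A=\bigoplus_{d\geq 0} A_d$ we mean a ring with finitely many generators of positive degrees and finitely many homogeneous relations of positive degrees. We set
\[
\widehat A=\prod_d A_d,\qquad \widehat A_k=\prod_d (A_d\otimes k).
\]

\subsection{Power series of finite rank}
For a field $E$ we denote by $U(E)$ the subring of $E\llb a_1,a_2\rrb$ generated by $E\llb a_1\rrb$ and $E\llb a_2\rrb.$ The matrix of coefficients of any element of $U(E)$ has finite rank.

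\begin{lemma}\label{lemma:rank}
If $c_1,c_2,\ldots\in E$ are nonzero, then $\sum_{j\geq 1}c_j(a_1a_2)^{j^2}$ does not lie in the field of fractions of $U(E).$
\end{lemma}
\begin{proof}
Assume that the product of this series with some nonzero $h\in U(E)$ lies in $U(E).$ Write $h=\sum_{i=1}^r f_i(a_1)g_i(a_2),$ where both families $(f_i)$ and $(g_i)$ are linearly independent. Choose $d$ such that they remain independent modulo $a_1^d$ and $a_2^d.$ The series
\[
h\sum_{j\geq d}c_j(a_1a_2)^{j^2}=\sum_{j\geq d}\sum_{i=1}^r c_j\,(a_1^{j^2}f_i)(a_2^{j^2}g_i)
\]
also lies in $U(E).$ Let $n>d.$ Since $(j+1)^2-j^2>d$ for $j\geq d,$ the series $a_1^{j^2}f_i$ with $d\leq j<n$ are linearly independent modulo $a_1^{n^2}.$ The same holds for the series $a_2^{j^2}g_i.$ So the upper left $n^2\times n^2$ corner of the matrix of coefficients has rank $r(n-d).$ These ranks are unbounded, a contradiction.
\end{proof}

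\subsection{The ring \texorpdfstring{$A$}{A}}
Let $A$ be the ring with generators $x,z,\lp,\lq,\lL,\lR,\la,\lb$ of degree $1$ and $\bar\lp,\bar\lq$ of degree $2.$ The relations say that $x$ and $z$ are central and that
\begin{equation}\label{eq:A}
x\,\lL\lp=\bar\lp\lL,\qquad \lL\lq=\lq\lL,\qquad z\,\lq\lR=\lR\bar\lq,\qquad \lp\lR=\lR\lp,\qquad \lL\lR=0.
\end{equation}
This is a finitely presented graded ring. In a product $\lL w\lR,$ where $w$ is a word in $\lp,\lq,$ the letter $\lL$ can move to the right at the cost of one $x$ for each $\lp$ it passes. The letter $\lR$ can move to the left at the cost of one $z$ for each $\lq.$ When they meet, the product vanishes. Hence
\begin{equation}\label{eq:ann}
I_w\cdot \lL w\lR=0.
\end{equation}

\begin{proposition}\label{prop:cocycle}
There is a $\ZZ[x]$-linear map $\kappa:\overline Y\to\Omega(\widehat A)$ with the following property. For any prime field $k$ there are a field $K\supseteq k$ and a $k\llb x\rrb$-linear map $D:\Omega(\widehat A_k)\to Z,$ where $Z=(Y_K[z^{-1}])^{\sf c},$ such that the composition
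\[
\overline Y\overset{\kappa}\longrightarrow\Omega(\widehat A)\longrightarrow\Omega(\widehat A_k)\overset{D}\longrightarrow Z
\]
is the canonical map.
\end{proposition}
\begin{proof}
\emph{Construction of $\kappa.$} For $y=(y_w)\in Y$ consider the following elements of $\widehat A:$
\[
m=m(y)=\sum_w\sum_{j\geq 1} y_w\,\la^{j^2}\,\lL w\lR\,\la^{j^2},
\qquad
n=\sum_{j\geq 1}n_j,\quad n_j=z^j\la^{j^2}\lb\,\la^{j^2}.
\]
By \eqref{eq:ann} the map $y\mapsto m(y)$ is well defined, and it is $\ZZ[x,z]$-linear. We regard $n_j$ as a word in $z,\la,\lb.$ For $u\in\{z,\la,\lb\}$ put
\[
\partial_um=\sum_{j\geq 1}\ \sum_{n_j=v'uv''}v''mv'\in\widehat A,
\]
where the inner sum runs over the occurrences of $u$ in $n_j.$ We set
\begin{equation}
\kappa(y)=m\,dn-\sum_{u\in\{z,\la,\lb\}}(\partial_um)\,du .
\end{equation}
This is a $\ZZ[x]$-linear function of $y.$ It measures the failure of \eqref{eq:word} for the infinite sum $n.$

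Assume that $z^Cy=0.$ Then $z^Cm=0,$ so the terms of $\partial_um$ with $j>C$ vanish. By \eqref{eq:word} we get $\sum_u(\partial_um)\,du=\sum_{j\leq C}m\,dn_j.$ Writing $\sum_{j>C}n_j=z^{C+1}n',$ we obtain
\[
\kappa(y)=m\,d(z^{C+1}n')=(mz^{C+1})\,dn'+(C+1)(z^Cn'm)\,dz=0.
\]
Thus $\kappa$ is defined on $\overline Y.$

\emph{Two linear functionals.} Let $K$ be the field of fractions of $U(k).$ Put
\[
\theta=\sum_{j\geq 1}(a_1a_2)^{j^2},\qquad \theta'=\sum_{j\geq 1}z^j(a_1a_2)^{j^2}.
\]
By Lemma \ref{lemma:rank} the elements $1$ and $\theta$ are linearly independent over $K$ in the field of fractions of $k\llb a_1,a_2\rrb.$ So there is a $U(k)$-linear map
\[
\lambda:k\llb a_1,a_2\rrb\longrightarrow K,\qquad \lambda(1)=0,\quad\lambda(\theta)=1.
\]
Let $U'$ be the subring of $k\llb z,a_1,a_2\rrb$ generated by $k\llb z,a_1\rrb$ and $k\llb z,a_2\rrb.$ It is contained in $U(k(\!(z)\!)),$ so $\theta'$ is not in its field of fractions by Lemma \ref{lemma:rank}. It is also contained in $U(k)\llb z\rrb\subseteq K(\!(z)\!).$ Hence there is a $U'$-linear map $k\llb z,a_1,a_2\rrb\to K(\!(z)\!)$ sending $1$ to $0$ and $\theta'$ to $1.$ Applying it to the coefficient of each power of $x,$ we obtain a $U'\llb x\rrb$-linear map
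\[
\lambda':k\llb x,z,a_1,a_2\rrb\longrightarrow K(\!(z)\!)\llb x\rrb,\qquad\lambda'(1)=0,\quad\lambda'(\theta')=1.
\]

Since $Y_K[z^{-1}]$ is a $K(\!(z)\!)[x]$-module, $Z$ is a complete $K(\!(z)\!)\llb x\rrb$-module. The canonical map $\iota:Y_K\to Z$ is $K\llb x,z\rrb$-linear. Indeed, for fixed $y$ the map $c\mapsto\iota(cy)-c\iota(y)$ commutes with $x$ and factors through $K\llb x,z\rrb/K\llb z\rrb[x].$ All elements of this quotient are infinitely divisible, so the map is zero.

For $f\in\widehat A_k$ and $i=1,2$ we denote by $f_i\in k\llb x,z,a_i\rrb$ the series obtained by substituting $a_i$ for $\la$ and $0$ for all generators other than $x,z,\la.$ Note that $f_i\in U'\llb x\rrb\subseteq K\llb x,z\rrb.$

\emph{The map $\nu.$} Consider the continuous representation of $\widehat A_k$ over the ring $k\llb x,z,a_1,a_2\rrb$ in which $x,z$ act as scalars,
\[
\la\mapsto\begin{pmatrix}a_2&0\\0&a_1\end{pmatrix},\qquad
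\lb\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
and the other generators act as zero. Let $\nu(f)$ be the value of $\lambda'$ on the upper right entry of the image of $f.$ Then $\nu$ is $k\llb x\rrb$-linear and
\begin{equation}\label{eq:nu}
\nu(fg)=f_2\nu(g)+g_1\nu(f),\qquad \nu(n)=1,\qquad \nu(z)=\nu(\la)=\nu(\lb)=0.
\end{equation}

\emph{The map $\mu.$} Fix a word $w=w_1\cdots w_N$ in $\lp,\lq$ and let $S_w=k[x,z]/I_wk[x,z].$ This algebra is finite dimensional. We define four matrices over $S_w$ with rows and columns indexed by $0,\dots,N.$ For $u\in\{\lp,\lq\}$ the matrix $J_u$ has entry $1$ in the positions $(i-1,i)$ with $w_i=u,$ and zeros elsewhere. The matrices $\Delta$ and $\Delta'$ are diagonal, with $i$-th entries $x^{|w_1\cdots w_i|_\lp}$ and $z^{|w_{i+1}\cdots w_N|_\lq}.$ Then
\[
x\Delta J_\lp=J_\lp\Delta,\quad \Delta J_\lq=J_\lq\Delta,\quad zJ_\lq\Delta'=\Delta'J_\lq,\quad J_\lp\Delta'=\Delta'J_\lp,\quad\Delta\Delta'=0.
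\]
So we obtain a representation of $A$ by matrices of size $3(N+1)$ over $S_w\llb a_1,a_2\rrb,$ in which $x,z$ act as scalars and
\begin{gather*}
\lp,\bar\lp\mapsto J_\lp\otimes 1,\qquad \lq,\bar\lq\mapsto J_\lq\otimes 1,\qquad \lL\mapsto\Delta\otimes E_{12},\qquad\lR\mapsto\Delta'\otimes E_{23},\\
\la\mapsto\mathsf{diag}(a_1,0,\dots,0,a_2),\qquad\lb\mapsto 0.
\end{gather*}
Here $E_{12},E_{23}$ are $3\times 3$ matrix units, and the indices are ordered lexicographically from $(0,1)$ to $(N,3).$ The scalars $x,z$ are nilpotent, and all generators other than $x,z,\la$ act by strictly upper triangular matrices. Therefore the representation extends by continuity to $\widehat A_k.$

Let $\mu_w(f)$ be the upper right entry of the image of $f.$ The other entries of the first row lie in $S_w\llb a_1\rrb,$ and the other entries of the last column lie in $S_w\llb a_2\rrb.$ The first and the last diagonal entries are the images of $f_1$ and $f_2.$ Hence in $S_w\llb a_1,a_2\rrb=S_w\otimes k\llb a_1,a_2\rrb$ we have
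\[
\mu_w(fg)\equiv f_1\mu_w(g)+g_2\mu_w(f)\pmod{S_w\otimes U(k)}.
\]
Moreover, for a word $w'$ in $\lp,\lq$ the element $\mu_w(\la^i\,\lL w'\lR\,\la^j)$ equals $a_1^ia_2^j$ if $w'=w,$ and equals $0$ otherwise. So $\mu_w(m(y))=y_w\theta.$

The map $1\otimes\lambda$ kills $S_w\otimes U(k),$ and the elements $(1\otimes\lambda)\mu_w(f)$ for all $w$ form an element of $Y_K.$ Let $\mu(f)\in Z$ be its image under $\iota.$ Then $\mu$ is $k\llb x\rrb$-linear and
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu(fg)=f_1\mu(g)+g_2\mu(f),\qquad\mu(m(y))=\iota(y),\\
\mu(n)=\mu(z)=\mu(\la)=\mu(\lb)=0.
\end{gathered}
\end{equation}

\emph{The cocycle.} We set
\begin{equation}
D(f\,dg)=\nu(g)\mu(f)-\nu(f)\mu(g).
\end{equation}
By \eqref{eq:nu} and \eqref{eq:mu}, this formula takes both sides of \eqref{eq:leibniz} to
\[
\big(g_2\nu(h)+h_1\nu(g)\big)\mu(f)-\nu(f)\big(g_1\mu(h)+h_2\mu(g)\big);
\]
on the right-hand side the terms $f_1\nu(h)\mu(g)$ and $f_2\nu(g)\mu(h)$ occur with both signs and cancel. So $D$ is well defined, and it is $k\llb x\rrb$-linear. Finally, $D(m\,dn)=\iota(y),$ and $D(f\,du)=0$ for all $f$ and all $u\in\{z,\la,\lb\}.$ Hence $D(\kappa(y))=\iota(y).$
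\end{proof}

\section{Cyclic Steinberg groups}

In this section $A$ is an arbitrary finitely presented graded ring, $X$ is its set of generators, and $x\in X$ is central. We set
\[
M=\Mat_3(A),\qquad\widehat M=\Mat_3(\widehat A),
\]
and denote the matrix units by $E_{ab}.$ Let $\Sigma$ be the finite family of invertible elements of $\widehat M$ consisting of the scalar matrices $1+u$ and the elementary matrices $1+uE_{ab},$ where $u\in X$ and $a\neq b.$ Let $\Phi$ be the free group on $\Sigma.$ We use the same letter for an element of $\Phi$ and for its image in $\widehat M.$

A triple $(i,j,l)$ of distinct elements of $\{1,\dots,6\}$ is called \emph{cyclic} if $i<j<l,$ or $j<l<i,$ or $l<i<j.$

\begin{definition}
Let $\Phi_1,\dots,\Phi_6$ be copies of $\Phi,$ and let $\varphi_i\in\Phi_i$ denote the copy of $\varphi\in\Phi.$ Put $\Gamma=\Phi_1\times\dots\times\Phi_6\times\langle t\rangle,$ where $\langle t\rangle$ is infinite cyclic. The \emph{cyclic Steinberg group} $\GG=\GG(A,x)$ is generated by $\Gamma$ and by symbols $e_{ij}(f),$ where $f\in\widehat M$ and $1\leq i\neq j\leq 6,$ with the following relations.
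\begin{itemize}
\item[(R0)] $e_{ij}(f+g)=e_{ij}(f)e_{ij}(g),$ \ $\varphi_ie_{ij}(f)\varphi_i^{-1}=e_{ij}(\varphi f),$ and $\varphi_je_{ij}(f)\varphi_j^{-1}=e_{ij}(f\varphi^{-1}).$
\item[(R1)] $\Phi_l$ commutes with $e_{ij}(f)$ for $l\neq i,j.$ The element $te_{ij}(f)t^{-1}$ equals $e_{ij}(f)$ if $i<j,$ and equals $e_{ij}((1+x)f)$ if $i>j.$
\item[(R2)] $[e_{ij}(f),e_{lm}(g)]=1$ if $j\neq l$ and $i\neq m.$
\item[(R3)] For distinct $i,j,l$ the commutator $[e_{ij}(f),e_{jl}(g)]$ equals $e_{il}(fg)$ if $(i,j,l)$ is cyclic, and equals $1$ otherwise.
\end{itemize}
\end{definition}

\subsection{Reduction to a finite presentation}
Let $\Phi\times\Phi$ act on $\widehat M$ by $(\varphi,\psi)f=\varphi f\psi^{-1},$ and put $P=(\Phi\times\Phi)\ltimes\widehat M.$ Any element of $\widehat M$ with zero constant term can be written as $\sum_{u\in X}uf_u$ and also as $\sum_{u\in X}f'_uu.$ So for each of the two actions of $\Phi$ the coinvariants are
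\begin{equation}\label{eq:coinv}
\widehat M_\Phi=\Mat_3(\ZZ).
\end{equation}

\begin{lemma}\label{lemma:P}
There is an $H\ZZ$-map from a finitely presented group to $P$ whose image contains $\Phi\times\Phi$ and $M.$
\end{lemma}
\begin{proof}
For any $\Phi\times\Phi$-module $N$ the spectral sequence of the split extension gives a natural exact sequence of integral homology groups
\begin{equation}\label{eq:H2}
(\Lambda^2N)_{\Phi\times\Phi}\longrightarrow \frac{H_2((\Phi\times\Phi)\ltimes N)}{H_2(\Phi\times\Phi)}\longrightarrow H_1(\Phi\times\Phi,N)\longrightarrow 0.
\end{equation}
We study the outer terms for $N=\widehat M.$

Let $f,g\in\widehat M$ be supported in the rows $a$ and $c$ respectively. Choose $b\neq a,c$ and put $s=1+uE_{ab},$ $f'=E_{ba}f.$ Then $sf'\otimes sg-f'\otimes g=uf\otimes g.$ So $uf\otimes g$ vanishes in the coinvariants of $\widehat M\otimes\widehat M,$ and by symmetry so does $g\otimes uf.$ Hence $(\Lambda^2\widehat M)_{\Phi\times\Phi}$ is generated by the exterior products of matrix units.

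Let $T$ be the free associative ring on symbols $\sigma_s,$ $s\in\Sigma.$ We make $M$ and $\widehat M$ into $T$-bimodules by letting $\sigma_s$ act as $s-1.$ For a $T$-bimodule $N$ the groups $\mathsf{Tor}_*^{T\otimes T^{\sf op}}(\ZZ,N)$ are computed by the complex
\[
C(N):\qquad N^{\Sigma\times\Sigma}\longrightarrow N^\Sigma\oplus N^\Sigma\longrightarrow N,
\]
whose differentials are given by left and right multiplication by the $\sigma_s.$ For a $\Phi\times\Phi$-submodule $N\subseteq\widehat M$ the same complex computes $H_*(\Phi\times\Phi,N).$ To see this, use the basis $\Sigma$ of the first factor and the basis $\Sigma^{-1}$ of the second.

We claim that $M$ is a finitely presented $T$-bimodule. Write $\sigma_u$ for $\sigma_{1+u},$ and let $T_0\subseteq T$ be the subring generated by these elements. Then $A$ is the quotient of $T_0$ by the ideal generated by finitely many relators $\rho.$ Consider the bimodule $M'$ with generators $E_{ab}$ and with all those relations of the forms
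\[
\sigma_sE_{ab}=E_{cd}\sigma_u,\quad \sigma_sE_{ab}=0,\quad E_{ab}\sigma_s=\sigma_uE_{cd},\quad E_{ab}\sigma_s=0,\quad\rho E_{ab}=0
\]
that hold in $M.$ In $M'$ the ring $T_0$ commutes with the generators, and $\sum T_0E_{ab}=\sum E_{ab}T_0$ is stable under multiplication by all $\sigma_s$ on both sides. So this sum is all of $M'.$ The two-sided ideal of $T_0$ generated by the relators kills each $E_{ab}.$ Hence $M'=M,$ which proves the claim.

It follows that $H_1(C(M))$ is a finitely generated abelian group. After suitable shifts $C(M)$ is a complex of graded groups, and $C(\widehat M)$ is the product of its homogeneous components. Only finitely many components have nonzero $H_1,$ so $H_1(C(M))\to H_1(C(\widehat M))$ is an isomorphism. By \eqref{eq:H2} the group $H_2(P)$ is finitely generated.

Let $M_0\subseteq\widehat M$ be the $\Phi\times\Phi$-submodule generated by the matrix units. It contains $M,$ and $P_0=(\Phi\times\Phi)\ltimes M_0$ is finitely generated. The inclusion $P_0\to P$ is an isomorphism on $H_1$ by \eqref{eq:coinv}. It is surjective on both outer terms of \eqref{eq:H2}, and hence on $H_2.$ Write $P_0$ as the colimit of a sequence of epimorphisms of finitely presented groups. Homology commutes with this colimit, and $H_2(P)$ is finitely generated. So a far enough term of the sequence maps to $P$ by an $H\ZZ$-map.
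\end{proof}

\begin{proposition}\label{prop:fp}
There is an $H\ZZ$-map $G\to\GG$ with $G$ finitely presented.
\end{proposition}
\begin{proof}
Let $\GG_0$ be defined in the same way as $\GG,$ but with (R1), (R2), (R3) imposed only when $f$ and $g$ are matrix units. Consider the free product of $\Gamma$ and of one copy of $P$ for each pair $(i,j).$ The group $\GG_0$ is obtained from it by adding finitely many relations: we identify the generators of each $\Phi\times\Phi$ with those of $\Phi_i\times\Phi_j,$ and impose the stated cases of (R1), (R2), (R3). Replace each copy of $P$ by the group from Lemma \ref{lemma:P} and lift these relations. We obtain a finitely presented group $G$ and a homomorphism $G\to\GG_0.$ It is an $H\ZZ$-map. Indeed, a free product of $H\ZZ$-maps is an $H\ZZ$-map, attaching the same $2$-cells to two classifying spaces does not change the relative homology, and $H_2$ of a connected complex maps onto $H_2$ of its fundamental group.

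Let $N=\Ker(\GG_0\to\GG).$ By the five-term exact sequence it remains to prove that $N=[N,\GG_0].$ In other words, we need to check all the relations of $\GG$ in the group $H=\GG_0/[N,\GG_0],$ where we know that they hold modulo the centre.

We use the following observation. Let $\Phi_l$ act on $H$ by conjugation and on $\widehat M$ in one of the two ways. \emph{If two $\Phi_l$-equivariant homomorphisms $\widehat M\to H$ agree modulo the centre and agree on the matrix units, then they are equal.} Indeed, their ratio is a $\Phi_l$-invariant homomorphism to the centre, so it is trivial by \eqref{eq:coinv}.

For a fixed generator of $\Phi_l,$ or for $t,$ the relation (R1) is an equality of two $\Phi_i$-equivariant homomorphisms in the variable $f.$ So (R1) holds in $H.$

Next consider a relation $[e_{ij}(f),e_{lm}(g)]=1$ from (R2) or (R3). The case $(i,j)=(l,m)$ follows from (R0). Otherwise one of $i,j$ is not in $\{l,m\},$ and the corresponding copy of $\Phi$ commutes with $e_{lm}(g).$ Apply the observation to $e_{ij}$ and its conjugate by $e_{lm}(g),$ where $g$ is a matrix unit. We get the relation for all $f$ and such $g.$ Now fix $f$ and exchange the roles of the two elements. We get the relation for all $f$ and $g.$

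Finally, let $(i,j,l)$ be cyclic. We already know that $e_{il}$ commutes with $e_{ij}$ and $e_{jl}.$ The relation (R3) can be written in either of the forms
\begin{align*}
e_{jl}(g)e_{ij}(-f)e_{jl}(g)^{-1}&=e_{ij}(-f)e_{il}(fg),\\
e_{ij}(f)e_{jl}(g)e_{ij}(f)^{-1}&=e_{il}(fg)e_{jl}(g).
\end{align*}
The first is an equality of $\Phi_i$-equivariant homomorphisms in $f,$ and the second is an equality of $\Phi_l$-equivariant homomorphisms in $g.$ Applying the observation twice, we obtain (R3).
\end{proof}

\subsection{Symbols}
For distinct $i,j\in\{1,3,5\}$ and $f,g\in\widehat M$ we set
\[
\langle f,g\rangle_{ij}=[e_{ij}(f),e_{ji}(g)]\in\GG.
\]
We embed $\widehat A$ into $\widehat M$ by $f\mapsto fE_{11}.$ The symbol $1$ still denotes the identity matrix.

\begin{proposition}\label{prop:delta}
There is a homomorphism $\delta:\Omega(\widehat A)\to\GG$ such that
\[
\delta(f\,dg)=\langle f,g\rangle_{51}\,\langle fg,1\rangle_{51}^{-1}.
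\]
It satisfies $\delta(x\xi)=[t,\delta(\xi)]$ for all $\xi\in\Omega(\widehat A).$
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the subgroup generated by all $e_{lm}(\widehat M).$ We first show that $\langle f,g\rangle_{ij}$ is central in $\mathcal U.$ Let $l\neq i,j.$ Both $e_{ij}(f)$ and $e_{ji}(g)$ normalize the subgroup $e_{il}(\widehat M)e_{jl}(\widehat M).$ One of them centralizes it, because only one of the triples $(i,j,l)$ and $(j,i,l)$ is cyclic. So their commutator centralizes it. The same argument applies to $e_{li}(\widehat M)e_{lj}(\widehat M).$ Together with (R2), this shows that $\langle f,g\rangle_{ij}$ commutes with $e_{lm}(\widehat M)$ whenever $\{l,m\}\neq\{i,j\}.$ Since $i,j$ are odd, there is $l$ such that $(i,l,j)$ is cyclic, and then $e_{ij}(h)=[e_{il}(h),e_{lj}(1)].$ The same is true with $i$ and $j$ exchanged. So the symbols are central in $\mathcal U.$ In particular, they are additive in each variable, and we write them additively.

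The commutators of the three elements $e_{51}(f),$ $e_{13}(g),$ $e_{35}(h),$ taken in cyclic order, are $e_{53}(fg),$ $e_{15}(gh),$ $e_{31}(hf).$ Each of them commutes with two of the three elements, and its commutator with the third one is central. So the three elements generate a nilpotent group of class $\leq 3,$ and the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
\langle f,gh\rangle_{51}+\langle g,hf\rangle_{13}+\langle h,fg\rangle_{35}=0.
\end{equation}
Applying \eqref{eq:jacobi} to the triples $(hf,g,1),$ $(fg,1,h)$ and $(hfg,1,1),$ we get
\begin{align*}
\langle g,hf\rangle_{13}&=-\langle hf,g\rangle_{51}-\langle 1,hfg\rangle_{35},\\
\langle h,fg\rangle_{35}&=-\langle fg,h\rangle_{51}-\langle 1,hfg\rangle_{13},\\
\langle hfg,1\rangle_{51}&=-\langle 1,hfg\rangle_{13}-\langle 1,hfg\rangle_{35}.
\end{align*}
Substituting into \eqref{eq:jacobi}, we obtain
\[
\langle f,gh\rangle_{51}=\langle fg,h\rangle_{51}+\langle hf,g\rangle_{51}-\langle hfg,1\rangle_{51}.
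\]
After subtracting $\langle fgh,1\rangle_{51}$ from both sides, this says that $\delta$ respects \eqref{eq:leibniz}. By (R1), conjugation by $t$ sends $\langle f,g\rangle_{51}$ to $\langle(1+x)f,g\rangle_{51}.$ This gives the last assertion.
\end{proof}

\subsection{Local groups from cocycles}

\begin{proposition}\label{prop:detect}
Let $Z$ be a complete $k\llb x\rrb$-module and $D:\Omega(\widehat A_k)\to Z$ a $k\llb x\rrb$-linear map. Then there is a homomorphism $\pi$ from $\GG$ to an $Hk$-local group such that $\pi(\delta(\xi))\neq 1$ for every $\xi\in\Omega(\widehat A)$ whose image in $Z$ is nonzero.
\end{proposition}
\begin{proof}
For square matrices $f,g$ over $\widehat A_k$ we put $D(f,g)=\sum_{a,b}D(f_{ab}\,dg_{ba}).$ Then \eqref{eq:leibniz} gives
\begin{equation}\label{eq:matrixD}
D(f,gh)=D(fg,h)+D(hf,g),\qquad D(f,1)=0.
\end{equation}

We view $\Mat_{18}(\widehat A_k)$ as the ring of $6\times 6$ matrices of $3\times 3$ blocks. We write $[f]_{ij}$ for the matrix with block $f$ in position $(i,j)$ and zeros elsewhere. Let $B$ be the group of block upper triangular matrices whose diagonal blocks have constant term $1.$ Let $\mathfrak n$ be the additive group of strictly block upper triangular matrices, and let $V=\Mat_{18}(\widehat A_k)/\mathfrak n.$ For $b\in B$ and $v\in\mathfrak n$ we have $D(vb^{-1},b)=0,$ because each summand is zero. So the formula
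\begin{equation}\label{eq:action}
b\cdot(v,\zeta)=\big(bvb^{-1},\ \zeta+D(vb^{-1},b)\big)
\end{equation}
makes sense on $V\oplus Z.$ It defines an action of $B,$ since by \eqref{eq:matrixD}
\[
D(v(b_1b_2)^{-1},b_1b_2)=D(vb_2^{-1},b_2)+D(b_2vb_2^{-1}b_1^{-1},b_1).
\]
This action commutes with the scalar action of $S=1+xk\llb x\rrb.$ We set
\[
\Lambda=(B\times S)\ltimes(V\oplus Z).
\]

Let us check that $\Lambda$ is $Hk$-local. If the entries of $f$ have degree $d,$ we give $[f]_{ij}$ the weight $6d+j-i.$ Weights add under multiplication and are at least $-5.$ For $b\in B$ the matrix $b-1$ involves only positive weights. Let $B_r$ consist of those $b$ for which $b-1$ involves only weights $\geq r.$ Let $V_r\subseteq V$ be the part of weight $\geq r,$ and let $S_r=1+x^rk\llb x\rrb.$ Then
\[
\Lambda/Z=\varprojlim_r\ (B/B_r\times S/S_r)\ltimes(V/V_{r-5}).
\]
Each term has a finite central series whose factors are $k$-vector spaces. So $\Lambda/Z$ is $Hk$-local. It acts on $Z$ through $S,$ and hence $\Lambda$ is $Hk$-local by Lemma \ref{lemma:local}.

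We define $\pi:\GG\to\Lambda$ using the map $\widehat A\to\widehat A_k$ on entries:
\begin{gather*}
\pi(\varphi_i)=1+[\varphi-1]_{ii}\in B,\qquad\pi(t)=1+x\in S,\\
\pi(e_{ij}(f))=\begin{cases}1+[f]_{ij}\in B,& i<j,\\ ([f]_{ij},0)\in V\oplus Z,& i>j.\end{cases}
\end{gather*}
The only relations that need checking are those in which an element $b\in B$ acts on $(v,0),$ where $v=[f]_{ij}$ and $i>j.$ If $b$ is block diagonal, then $D(vb^{-1},b)=0,$ and we get (R0) and (R1). Let $b=1+[g]_{lm},$ where $l<m$ and $(l,m)\neq(j,i).$ The block of $vb^{-1}$ in position $(m,l)$ is zero, so again $D(vb^{-1},b)=0.$ The difference $bvb^{-1}-v$ equals $-[fg]_{im}$ if $l=j,$ equals $[gf]_{lj}$ if $m=i,$ and equals $0$ otherwise. In the first case $(i,j,m)$ is cyclic exactly when $i>m,$ and for $i<m$ the difference lies in $\mathfrak n.$ In the second case $(l,i,j)$ is cyclic exactly when $l>j,$ and for $l<j$ the difference lies in $\mathfrak n.$ This gives (R2) and (R3).

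Finally, take $v=[f]_{51}$ and $b=1+[g]_{15}.$ The block of $vb^{-1}$ in position $(5,1)$ is $f,$ so $D(vb^{-1},b)=D(f,g).$ Thus the element $\pi(\langle f,g\rangle_{51})=(v,0)-b\cdot(v,0)$ of $V\oplus Z$ has second coordinate $-D(f,g).$ Since $D(fg,1)=0,$ the second coordinate of $\pi(\delta(\xi))$ is minus the image of $\xi$ in $Z.$
\end{proof}

\section{\texorpdfstring{$HR$}{HR}-localization of countable groups}

In this section we prove the upper bound. We use the boundedness theorem: a well-founded analytic relation on a standard Borel space has countable rank \cite[Theorem 31.1]{Ke}.

For a subset $S$ of a group $H$ with normal closure $N$ we set
\[
c^R(S)=\Ker\big(N\to(N/[N,H])\otimes R\big).
\]
This subgroup grows with $S$ and with $H,$ and the construction commutes with directed unions in both. An \emph{$R$-chain} for $g\in H$ is a finite sequence $S_0=\{g\},S_1,\dots,S_n$ of finite subsets of $H$ such that $S_i\subseteq c^R(S_{i+1})$ for $i<n.$ The $R$-chains for $g$ form a tree under extension.

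\begin{lemma}\label{lemma:tree}
If $g\notin\gamma_\alpha^RH$ for some $\alpha,$ then the tree of $R$-chains for $g$ is well founded. If in addition $g\in\gamma^R_{1+\beta}H,$ then its rank is at least $\beta.$
\end{lemma}
\begin{proof}
If $S_0,S_1,\ldots$ is an infinite branch, then by induction on $\alpha$ all $S_i$ lie in $\gamma_\alpha^RH.$ This proves the first statement. Any finite subset of $\gamma^R_{\alpha+1}H$ lies in $c^R(S)$ for some finite $S\subseteq\gamma^R_\alpha H.$ So, by induction on $\beta,$ a chain whose last term lies in $\gamma^R_{1+\beta}H$ has rank at least $\beta.$
\end{proof}

\begin{proposition}\label{prop:upper}
If $G$ is countable, then $\len(G)\leq\omega_1.$
\end{proposition}
\begin{proof}
Put $L=L^RG.$ For a countable ordinal $\beta$ we call a subgroup $H\subseteq L$ \emph{$\beta$-closed} if $H_i(H,R)\to H_i(L,R)$ is injective for $i=1,2,$ and $H\cap\gamma_\alpha^RL=\gamma_\alpha^RH$ for all $\alpha\leq\beta.$

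Any countable subgroup lies in a countable $\beta$-closed one. Indeed, for each of its bar cycles of degree $1$ or $2$ that bounds in $L,$ we adjoin the entries of a bounding chain. For each $\alpha<\beta$ and each of its elements $h\in\gamma_{\alpha+1}^RL,$ we adjoin a finite set $S\subseteq\gamma_\alpha^RL$ and a finitely generated subgroup in which $h\in c^R(S).$ We repeat this $\omega$ times and take the union.

Assume that $1\neq g\in\gamma^R_{\omega_1}L.$ Fix a countable $1$-closed subgroup $G_0$ containing $\eta(G)$ and $g.$ Consider all pairs $(H,f),$ where $H$ is a group whose underlying set is a subset of $\NN$ and $f:G_0\to H$ is an $HR$-map. They form a standard Borel space, because the bar complexes involved are countable. For any such pair the inclusion $G_0\to L$ factors through $f.$ Since $\gamma_\alpha^RL=1$ for large $\alpha,$ we have $f(g)\notin\gamma_\alpha^RH$ for large $\alpha.$ So the tree of $R$-chains for $f(g)$ is well founded. The disjoint union of these trees over all pairs is a well-founded Borel relation. Hence their ranks are bounded by a countable ordinal.

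On the other hand, let $\beta$ be any countable ordinal and let $H\supseteq G_0$ be a countable $(1+\beta)$-closed subgroup. Since $\eta$ is surjective on $H_1(-,R)$ and $H_2(-,R),$ the inclusions of $G_0$ and $H$ into $L$ are isomorphisms on these groups. So $G_0\to H$ is an $HR$-map, and $g\in\gamma_{1+\beta}^RH.$ By Lemma \ref{lemma:tree} the corresponding tree has rank at least $\beta.$ This is a contradiction.
\end{proof}

\section{\texorpdfstring{$HR$}{HR}-localization of finitely presented groups}

\begin{theorem}\label{th:main}
There is a finitely presented group $G$ such that, for every subring $R\subseteq\QQ$ and every $R=\ZZ/n$ with $n\geq 2,$
\begin{equation}
\len(G)=\omega_1.
\end{equation}
Moreover, the ordinary lower central series of $L^RG$ also has length $\omega_1.$
\end{theorem}
\begin{proof}
Let $A$ be the ring defined by \eqref{eq:A}, let $\GG=\GG(A,x),$ and let $G\to\GG$ be the $H\ZZ$-map from Proposition \ref{prop:fp}. Then $L^RG\cong L^R\GG$ for all $R.$ By Proposition \ref{prop:upper} it is enough to show that $\gamma_{1+\alpha}(L^R\GG)\neq 1$ for every countable $\alpha.$

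Propositions \ref{prop:cocycle} and \ref{prop:delta} give a homomorphism $\delta\kappa:\overline Y\to\GG$ such that $\delta\kappa(xy)=[t,\delta\kappa(y)].$ By transfinite induction,
\[
\delta\kappa(x^\alpha\overline Y)\subseteq\gamma_{1+\alpha}\GG.
\]
Take the element $y$ from Proposition \ref{prop:Y}. Then $\delta\kappa(y)\in\gamma_{1+\alpha}\GG.$

Choose a prime field $k$ with a ring homomorphism $R\to k,$ and let $K$ and $D$ be as in Proposition \ref{prop:cocycle}. The image of $y$ in $Y_K[z^{-1}]$ is not infinitely divisible, so $D(\kappa(y))\neq 0.$ By Proposition \ref{prop:detect} the element $\delta\kappa(y)$ has a nontrivial image in an $Hk$-local group. This group is $HR$-local, so the homomorphism to it factors through $L^R\GG.$ Hence $\eta(\delta\kappa(y))$ is a nontrivial element of $\gamma_{1+\alpha}(L^R\GG).$
\end{proof}

\begin{corollary}
The group in Theorem \ref{th:main} can be chosen hyperbolic.
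\end{corollary}
\begin{proof}
We use the construction of Rips \cite{Rips} with a perfect kernel. Let $G=\langle g_i\mid r_j\rangle$ be a finite presentation. Add two generators $a,b,$ and take as relations the equalities of the words
\[
r_j,\qquad g_i^{\pm1}ag_i^{\mp1},\qquad g_i^{\pm1}bg_i^{\mp1},\qquad a,\qquad b
\]
with the words $w_1,w_2,\ldots$ respectively, where $w_m=\prod_{mN<l\leq(m+1)N}[a,b^l].$ The pieces of this presentation have length $O(N),$ while the relators have length at least $N^2.$ So for large $N$ it satisfies $C'(1/6)$ and defines a hyperbolic group $G'.$ The subgroup generated by $a,b$ is normal and perfect, and the quotient is $G.$ By the five-term exact sequence $G'\to G$ is an $H\ZZ$-map. Hence $L^RG'\cong L^RG.$
\end{proof}

\begin{corollary}
Let $G$ be the group from Theorem \ref{th:main}. Then $L^RG$ is not isomorphic to any group $\Pi/N,$ where $\Pi$ is a standard Borel group (for example, a Polish group) and $N$ is a Borel normal subgroup.
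\end{corollary}
\begin{proof}
Assume that $L^RG=\Pi/N.$ Consider the sequences $(g,S_1,\dots,S_n),$ where $g\in\Pi\setminus N$ and the $S_i$ are finite tuples in $\Pi,$ whose images in $\Pi/N$ are $\ZZ$-chains. They form an analytic set, because membership in $c^\ZZ(S)$ means that some word in the given elements and finitely many further elements of $\Pi$ lies in $N.$ By Lemma \ref{lemma:tree} and Theorem \ref{th:main}, extension of sequences is a well-founded relation of uncountable rank on this set. This contradicts the boundedness theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, \emph{An example of a finitely presented solvable group}, Homological group theory (Durham, 1977), London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 205--211.

\bibitem{Bau} G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972), 61--62.

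\bibitem{B75} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem{B77} A. K. Bousfield, \emph{Homological localization towers for groups and $\pi$-modules}, Mem. Amer. Math. Soc. 10 (1977), no. 186.

\bibitem{BK} A. K. Bousfield, D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{GL} D. Guin-Wal\'ery, J.-L. Loday, \emph{Obstruction \`a l'excision en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math. 854, Springer, 1981, 179--216.

\bibitem{I18} S. O. Ivanov, \emph{On Bousfield's problem for solvable groups of finite Pr\"ufer rank}, arXiv:1704.02212.

\bibitem{IM16} S. O. Ivanov, R. Mikhailov, \emph{On a problem of Bousfield for metabelian groups}, Adv. Math. 290 (2016), 552--589.

\bibitem{IM18} S. O. Ivanov, R. Mikhailov, \emph{On lengths of $H\ZZ$-localization towers}, Israel J. Math. 226 (2018), 635--683.

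\bibitem{IM18p} S. O. Ivanov, R. Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. 154 (2018), 2195--2204.

\bibitem{IM19} S. O. Ivanov, R. Mikhailov, \emph{A finite $\QQ$-bad space}, Geom. Topol. 23 (2019), 1237--1249.

\bibitem{IM21} S. O. Ivanov, R. Mikhailov, \emph{HR-length of a free group via polynomial functors}, arXiv preprint, 2021.

\bibitem{KL} C. Kassel, J.-L. Loday, \emph{Extensions centrales d'alg\`ebres de Lie}, Ann. Inst. Fourier 32 (1982), no. 4, 119--142.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Rips} E. Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\end{thebibliography}

\end{document}
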